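\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Herm}{\mathrm{Herm}_d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[The zero-dispersion limit for the spin Benjamin--Ono equation]{The zero-dispersion limit for the spin Benjamin--Ono equation on the circle}
\author{Claude}
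\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin Benjamin--Ono equation is an integrable equation for Hermitian $d\times d$ matrices whose dispersionless part is nonlocal. We determine its zero-dispersion limit on the circle, for all times and all bounded data. The limit is the barycenter of a matrix-valued probability measure, and we compute the determinant of the Cauchy transform of this measure with the Raney-type lemma that O.~M{\ae}hlen introduced for $d=1$. For $H^2$ data the outcome is a matrix version of the Miller--Xu formula. Let the eigenvalues of the datum evolve as multivalued solutions of Burgers' equation; the limit is then a diagonal block of a Hermitian matrix whose eigenvalues are the forward branches, while the complementary block has the overturned branches as eigenvalues. We deduce that the convergence is strong exactly where no branch has overturned. For smooth data with simple eigenvalues, we prove that a closed system of modulation equations holds away from the caustics.
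\end{abstract}
\maketitle

\section{Introduction}
\noindent The spin Benjamin--Ono equation reads
\begin{equation}\label{sBO}\tag{sBO}
\partial_tU+\partial_x\big(U^2-|D|U\big)+i[U,|D|U]=0.
\end{equation}
Here $D=-i\partial_x$, and the unknown is a map from $\R_t\times\T_x$, with $\T=\R/2\pi\Z$, to the space $\Herm$ of Hermitian $d\times d$ matrices. Berntson, Langmann and Lenells \cite{BLL} introduced the equation in connection with spin Calogero--Moser systems, and proposed it as a hydrodynamic model for particles with spin: the trace of $U$ is a charge density and the traceless part is a spin density. The case $d=1$ is the Benjamin--Ono equation. G\'erard \cite{GerardSpin}, whose sign convention we follow, found a Lax pair for \eqref{sBO} and proved global well-posedness in $H^2$.

Our question concerns the solutions of
\begin{equation}\label{sBOe}\tag{sBO-$\varepsilon$}
\partial_tU^\varepsilon+\partial_x\big((U^\varepsilon)^2-\varepsilon|D|U^\varepsilon\big)+i[U^\varepsilon,|D|U^\varepsilon]=0,
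\end{equation}
which is \eqref{sBO} on long scales of space and time. Do they converge as $\varepsilon\to0$, and to what? The commutator scales like the Burgers term, so the formal limit is the nonlocal system
\begin{equation}\label{sBu}\tag{sBu}
\partial_tU+\partial_x(U^2)+i[U,|D|U]=0.
\end{equation}
A simple eigenvalue of a smooth solution of \eqref{sBu} obeys Burgers' equation, and it therefore breaks unless it is constant. From then on one expects rapid oscillations in $U^\varepsilon$. These interact with the eigenvectors, and the eigenvectors at different points interact through $|D|$. It is thus not even clear that the oscillations stay in the region where the breaking occurred. We prove that the limit exists, describe it for all times, and locate the oscillations exactly.

\subsection{Background and related works}
Zero-dispersion limits were first computed for KdV, by Lax and Levermore \cite{LL} on the line and by Venakides \cite{Venakides} on the circle. For the scalar Benjamin--Ono equation, the formal modulation theory of Dobrokhotov and Krichever \cite{DK} consists of uncoupled copies of Burgers' equation. In agreement with this, Miller and Xu \cite{MX} found that for bell-shaped data on the line the weak limit is
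\begin{equation}\label{MX}
ZD[u_0](t,x)=y_0-y_1+y_2-\dots+y_{2J},
\end{equation}
where $y_0<\dots<y_{2J}$ are the solutions of $y=u_0(x-2ty)$. Gassot \cite{Gassot} treated bell-shaped data on the circle. After G\'erard had found an explicit formula for the solution \cite{GerardFormula}, he and Chen \cite{GerardZD,Chen} removed the shape assumption on the line. M{\ae}hlen \cite{Maehlen} did so on the circle, proving for every $u_0\in L^\infty(\T,\R)$ that
\begin{equation}\label{scalar}
ZD[u_0](t,x)=\int_\R\chi\big(u_0(x-2ty),y\big)\,dy,\qquad \chi(u,y)\coloneqq\mathbf 1_{u>y>0}-\mathbf 1_{u<y<0}.
\end{equation}
This is the work closest to ours. Explicit formulas have also given the shape of the oscillations for rational data \cite{BGGM}, and weak limits for the Calogero--Moser derivative NLS equation \cite{Badreddine} and the Benjamin--Ono hierarchy \cite{GH}. All of these results concern scalar equations.

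For $d\ge2$ we know of no result on the limit $\varepsilon\to0$, apart from data for which \eqref{sBOe} reduces to scalar equations. The limit was taken formally in \cite{BLL} under the constraint $U^2=I$. If $U=\mathbf u\cdot\boldsymbol\sigma$, with $\mathbf u\in\mathbb S^2$ and $\boldsymbol\sigma$ the Pauli matrices, then \eqref{sBu} becomes the half-wave maps equation $\partial_t\mathbf u=2\mathbf u\times|D|\mathbf u$ of \cite{ZS,LS}. G\'erard and Lenzmann \cite{GL} have solved the latter in $H^{1/2}(\T)$ through an explicit formula, which has the same form as \eqref{Zhat} below. In that case the eigenvalues are constant and nothing breaks.

\subsection{Strategy and main results}
We follow the route of \cite{Maehlen}. There, the explicit formula yields the Fourier coefficients of the limit as words in a Toeplitz operator and the backward shift, and the words are evaluated by averaging over cyclic shifts. Two observations let us use this idea for matrices. First, only \emph{cyclic} permutations occur, so the argument survives noncommutativity once a trace is taken. Second, the letters of a word need not be equal. By inserting a resolvent in one of them, we compute a whole determinant and not just the trace of the limit. A determinant may hide cancellations between zeros and poles, and for rough data it does (Remark \ref{rem:jump}). For $H^2$ data we exclude them by computing a spectral multiplicity in two ways. Section \ref{sec:prelim} constructs the objects involved, and Section \ref{sec:proofs} proves the theorems.

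Let $\lambda_1(x)\le\dots\le\lambda_d(x)$ be the eigenvalues of the datum $U_0(x)$, and put
\[
r\coloneqq\max_j\|\lambda_j\|_{L^\infty},\qquad \xi(t,x,y)\coloneqq\sum_{j=1}^d\chi\big(\lambda_j(x-2ty),y\big).
\]
We write $|X|^2=\tr X^*X$ for matrices. A \emph{matrix probability measure} is a Borel measure on $\R$ with values in the positive semidefinite $d\times d$ matrices and with total mass $I$.

\begin{theorem}[Existence and characterization of the limit]\label{thm:limit}
Let $U_0\in L^\infty(\T,\Herm)$, and let $U^\varepsilon$ solve \eqref{sBOe} with data $U_0^\varepsilon\in H^2(\T,\Herm)$ such that $U_0^\varepsilon\to U_0$ in $L^2$. Then $U^\varepsilon(t)$ converges weakly in $L^2$, locally uniformly in $t\in\R$, to a limit $Z(t)$ that depends only on $U_0$. For every $t$ there are matrix probability measures $\nu_{t,x}$ on $[-r,r]$ such that, for a.e.~$x$ and all $\zeta\in\C\setminus[-r,r]$,
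\begin{equation}\label{det}
Z(t,x)=\int y\,d\nu_{t,x}(y),\qquad
\det\int\frac{d\nu_{t,x}(y)}{\zeta-y}=\zeta^{-d}\exp\int_\R\frac{\xi(t,x,y)}{\zeta-y}\,dy .
\end{equation}
They are given explicitly by \eqref{factor} below. In particular, with $ZD$ as in \eqref{scalar},
\begin{equation}\label{charge}
\tr Z(t,x)=\sum_{j=1}^dZD[\lambda_j](t,x).
\end{equation}
\end{theorem}

By \eqref{charge}, the limiting charge density does not depend on the eigenvectors of $U_0$ at any time.

Suppose now that $U_0\in H^2$, so that the $\lambda_j$ are Lipschitz. A \emph{branch} at $(t,x)$ is a pair $(j,y)$ with $y=\lambda_j(x-2ty)$. It is \emph{forward} if $1+2t\lambda_j'(x-2ty)>0$ and \emph{overturned} if this number is negative. By Lemma \ref{lem:branches}, for every $t$ and a.e.~$x$ the branches consist of $d+J$ forward ones and $J$ overturned ones, for some $J=J(t,x)\in\N_0$. We list their values, with repetitions, as
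\[
y_1^+\le\dots\le y_{d+J}^+\qquad\text{and}\qquad y_1^-\le\dots\le y_J^-.
\]

\begin{theorem}[The matrix Miller--Xu formula]\label{thm:MX}
Let $U_0\in H^2(\T,\Herm)$ and $t\in\R$. For a.e.~$x$ there are rank-one matrices $P_n=P_n(t,x)\ge0$ with sum $I$ such that
\begin{equation}\label{atoms}
\nu_{t,x}=\sum_{n=1}^{d+J}P_n\,\delta_{y_n^+},\qquad Z(t,x)=\sum_{n=1}^{d+J}y_n^+P_n .
\end{equation}
Furthermore, there is a $J\times d$ matrix $\Gamma=\Gamma(t,x)$, with $\Gamma^*\Gamma=\sum_n(y_n^+)^2P_n-Z^2$, such that
\begin{equation}\label{block}
\begin{pmatrix}Z(t,x)&\Gamma^*\\ \Gamma&\diag(y_1^-,\dots,y_J^-)\end{pmatrix}
\quad\text{has the eigenvalues}\quad y_1^+,\dots,y_{d+J}^+ .
\end{equation}
\end{theorem}

When $d=1$, the trace of \eqref{block} is the alternating sum \eqref{MX}. The next theorem shows that $\Gamma$ measures the oscillations, and it gives the law of motion of the weights $P_n$.

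\begin{theorem}[Properties of the limit]\label{thm:properties}
Let $U_0^\varepsilon=U_0\in H^2(\T,\Herm)$ and $t\in\R$.
\begin{enumerate}
\item Interlacing: for a.e.~$x$, the eigenvalues $z_1\le\dots\le z_d$ of $Z(t,x)$ satisfy $y_j^+\le z_j\le y_{j+J}^+$.
\item Location of the oscillations: for every arc $E\subset\T$,
\begin{equation}\label{defect}
\lim_{\varepsilon\to0}\int_E|U^\varepsilon(t)-Z(t)|^2\,dx=2\int_E|\Gamma|^2\,dx,\qquad
|\Gamma|^2\ge\sum_{l=1}^J\min_n|y_l^--y_n^+|^2 .
\end{equation}
The convergence is strong in $L^2(E)$ if and only if $J(t,x)=0$ for a.e.~$x\in E$.
\item Sharp breaking times: $U^\varepsilon(t)\to Z(t)$ strongly in $L^2(\T)$ if and only if $1+2t\lambda_j'\ge0$ a.e.~for every $j$.
\item Modulation equations: let $U_0$ be smooth, and let $\Omega\subset\R\times\T$ be the open set of points at which all zeros of $\R\ni y\mapsto\det(y-U_0(x-2ty))$ are simple. On $\Omega$, the functions $y_n^\pm$, $P_n$, $Z$ and $|D|Z$ have smooth representatives, and
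\begin{equation}\label{modulation}
\begin{split}
\partial_ty_n^\pm+2y_n^\pm\partial_xy_n^\pm&=0,\\
\partial_tP_n+\partial_x(2y_n^+P_n)&=(\partial_xZ)P_n+P_n\partial_xZ+i[|D|Z,P_n].
\end{split}
\end{equation}
Consequently $\partial_tZ+\partial_x(Z^2+2\Gamma^*\Gamma)+i[Z,|D|Z]=0$ on $\Omega$, which is \eqref{sBu} wherever $J=0$.
\end{enumerate}
\end{theorem}

If $U_0(x)$ has simple eigenvalues for every $x$, then $\Omega$ is the complement of the caustics, and it has full measure by Sard's theorem. For smooth data $\mathbf u_0\cdot\boldsymbol\sigma$ with $|\mathbf u_0|=1$, parts (3) and (4) justify the formal limit of \cite{BLL} for all times. Since \eqref{modulation} contains $|D|Z$, the weights $P_n$ cannot in general be computed from the values of $U_0$ near the feet of the characteristics. We do not study the pointwise shape of the oscillations.

\section{Preliminaries}\label{sec:prelim}
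Here we obtain the limit $Z$ from an explicit formula (Proposition \ref{prop:existence}) and construct the measures $\nu_{t,x}$ (Proposition \ref{prop:measures}).

\subsection{The Hardy space and block Toeplitz operators}
Let $L^2=L^2(\T,\C^d)$, with the measure $dx/2\pi$, and let $q(x)=e^{ix}$. The projection onto nonnegative frequencies is $\Pi$, its range is $L^2_+$, its kernel is $L^2_-$, and $H^n_+=H^n\cap L^2_+$ are the Sobolev spaces. For a bounded matrix function $b$, set $T_bf=\Pi(bf)$ on $L^2_+$. The shifts are $S=T_q$ and $S^*=T_{\bar q}$. Let $\iota\colon\C^d\to L^2_+$ be the inclusion of the constants, so that $\iota^*$ is the mean. We identify linear maps $\C^d\to L^2$ with matrix functions; for instance, $T_b\iota=\Pi b$. Then
\[
\iota^*S^{*k}f=\hat f(k),\qquad S^*\iota=0,\qquad SS^*=1-\iota\iota^*,\qquad S^*T_bS=T_b .
\]
Given $U_0\in L^\infty(\T,\Herm)$, $t\in\R$ and $|z|<1$, we use throughout the notation
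\[
T\coloneqq T_{U_0},\qquad A\coloneqq e^{-2itT}S^*,\qquad G\coloneqq(1-zA)^{-1}.
\]
From $S^*T=S^*T(SS^*+\iota\iota^*)=TS^*+S^*T\iota\iota^*$ and $S^*TS=T$ we get
\begin{equation}\label{AT}
AT-TA=AT\iota\iota^*,\qquad ATA^*=T.
\end{equation}
Since $zGA=G-1$ and $GT-TG=zG(AT-TA)G$, we also have
\begin{equation}\label{GT}
G\iota=\iota,\qquad z\partial_zG=G(G-1),\qquad GT-TG=(G-1)T\iota\iota^*G .
\end{equation}

\subsection{The explicit formula and its limit}
We use the following result \cite[Theorem 1 and Corollary 1]{GerardSpin}. Each datum in $H^2(\T,\Herm)$ gives a unique solution $U\in C(\R,H^2)$ of \eqref{sBO}, and the selfadjoint operator $L=D-T_U$, with domain $H^1_+$, satisfies
\[
\partial_tL=[B,L],\qquad B\coloneqq i(T_{|D|U}-T_U^2).
\]
The solutions of \eqref{sBOe} are the functions $U^\varepsilon(t)=\varepsilon U(\varepsilon t)$. The next lemma adapts G\'erard's proof \cite{GerardFormula} of the scalar formula.

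\begin{lemma}[The explicit formula]\label{lem:explicit}
Let $L^\varepsilon(t)=\varepsilon D-T_{U^\varepsilon(t)}$ and $A^\varepsilon=e^{it(2L^\varepsilon(0)+\varepsilon)}S^*$. Then $\|U^\varepsilon(t)\|_{L^2}$ is constant, and
\begin{equation}\label{explicit}
\iota^*S^{*k}L^\varepsilon(t)^p\iota=\iota^*(A^\varepsilon)^kL^\varepsilon(0)^p\iota,\qquad k\ge0,\quad p\in\{1,2\}.
\end{equation}
\end{lemma}
\begin{proof}
By scaling we may take $\varepsilon=1$. Write $U=U_++U_-$ with $U_+=\Pi U$. Because $|D|U=DU_+-DU_-$ and $T_{Db}=[D,T_b]$, we have on $H^2_+=\operatorname{dom}L^2$
\[
B+iL^2=i\big(D^2-2T_{U_+}D-2DT_{U_-}\big).
\]
This operator annihilates constants. Moreover $S^*D=(D+1)S^*$ and $S^*T_{U_-}=T_{U_-}S^*$, while $S^*T_{U_+}Df=T_{U_+}S^*Df$ since $Df$ has mean zero. Hence
\begin{equation}\label{SB}
S^*(B+iL^2)=\big(B+i(L+1)^2\big)S^*\quad\text{on }H^2_+.
\end{equation}
The operator $B$ is bounded, skew-adjoint and norm continuous in $t$. Let $V_0$ be the unitary solution of $V_0'=BV_0$, $V_0(0)=1$, and put $V(t)=V_0(t)e^{itL(0)^2}$. The Lax equation gives $L(t)=V_0L(0)V_0^*=VL(0)V^*$. For $f,g\in H^2_+$, the functions $f_t=Vf$ and $g_t=Ve^{it(2L(0)+1)}g$ stay in $H^2_+$ and solve
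\[
\partial_tf_t=(B+iL^2)f_t,\qquad \partial_tg_t=\big(B+i(L+1)^2\big)g_t .
\]
By skew-symmetry and \eqref{SB}, both $\iota^*f_t$ and $\langle S^*f_t,g_t\rangle$ are constant. Thus $V\iota=\iota$ and $V^*S^*V=e^{it(2L(0)+1)}S^*$, which proves \eqref{explicit}. Finally, $\Pi U(t)=-L(t)\iota=V\Pi U(0)$. The mean and the norm of $\Pi U$ are therefore conserved, and so is the norm of $U$.
\end{proof}

The passage to the limit is the same as in \cite[Proposition 2.2]{Maehlen}.

\begin{proposition}[Existence of the limit]\label{prop:existence}
Under the assumptions of Theorem \ref{thm:limit}, $U^\varepsilon(t)$ converges weakly in $L^2$, locally uniformly in $t$, to the Hermitian function $Z(t)$ with
\begin{equation}\label{Zhat}
\hat Z(t,k)=\iota^*A^kT\iota,\qquad k\ge0 .
\end{equation}
\end{proposition}
\begin{proof}
We have $L^\varepsilon(0)f\to-Tf$ for trigonometric polynomials $f\in L^2_+$, and these form a core for $T$. So $L^\varepsilon(0)\to-T$ in the strong resolvent sense, and the unitary groups converge strongly, locally uniformly in time \cite[Corollary VIII.1.6 and Theorem IX.2.16]{Kato}. The contractions $(A^\varepsilon)^k$ then converge to $A^k$ in the same sense. By \eqref{explicit} with $p=1$, each coefficient $\hat U^\varepsilon(t,k)$ with $k\geq 0$ converges to \eqref{Zhat}, locally uniformly in $t$. As $U^\varepsilon(t)$ is Hermitian and bounded in $L^2$, this suffices.
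\end{proof}

\subsection{The matrix measures}
The relation $ATA^*=T$ says that $T$ is a Toeplitz operator with respect to the isometry $A^*$ as well. We construct its symbol in the manner of Brown--Halmos and Douglas \cite{BH,Douglas}. Extend $T$ by zero on $L^2_-$, and consider the unitary operator
\[
W\coloneqq q\,e^{2itT}\quad\text{on }L^2.
\]
It maps $L^2_+$ into itself, where it equals $A^*$. For $k\geq 0$ we have
\begin{equation}\label{W}
\iota^*W^{-k}=\iota^*A^k\Pi,\qquad W^{-k}\iota=q^{-k}\iota,\qquad W^{-k}L^2_+=q^{-k}L^2_+ .
\end{equation}
If $f,g\in q^{-k}L^2_+$, then $\langle TW^nf,W^ng\rangle$ is independent of $n\ge k$ by \eqref{AT}. The union of these spaces is dense, so the weak operator limit
\[
M\coloneqq\lim_{n\to\infty}W^{-n}TW^n
\]
exists. It is selfadjoint, commutes with $W$, and satisfies $\|M\|\le r$ and $\Pi M\Pi=T$.

Compress the joint spectral measure of $W$ and $M$ by $\iota$. The result is a positive matrix measure on $\T\times[-r,r]$. Its first marginal is $I\,dx/2\pi$, because $\iota^*W^k\iota=0$ for $k\ne0$. By disintegration there is an a.e.~unique measurable family of matrix probability measures $\nu_{t,x}$ such that
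\begin{equation}\label{nu}
\iota^*W^{-k}g(M)\iota=\frac1{2\pi}\int_\T e^{-ikx}\int g(y)\,d\nu_{t,x}(y)\,dx,\qquad k\in\Z,\quad g\in C([-r,r]).
\end{equation}
At $t=0$ we have $W=q$ and $M=U_0$, so that $\nu_{0,x}$ is the spectral measure of the matrix $U_0(x)$.

\begin{proposition}[Barycenter and factorization]\label{prop:measures}
We have $Z(t,x)=\int y\,d\nu_{t,x}(y)$ for a.e.~$x$. For real $\zeta>r$, define on $L^2_+$ the resolvent $R=(\zeta-T)^{-1}$, and let $N(z)=\iota^*GR\iota$ and $N_0=N(0)=\iota^*R\iota$. Then $N$ has radial limits a.e., and
\begin{equation}\label{factor}
\mathcal C(t,x,\zeta)\coloneqq\int\frac{d\nu_{t,x}(y)}{\zeta-y}=N(e^{ix})\,N_0^{-1}N(e^{ix})^*\quad\text{for a.e.~}x.
\end{equation}
\end{proposition}
\begin{proof}
For $k\ge0$ we have $\iota^*W^{-k}M\iota=\iota^*A^kT\iota$ by \eqref{W}. Comparing \eqref{nu} with \eqref{Zhat} gives the first claim.

Let $\Phi f=\sum_{k\in\Z}(\iota^*W^{-k}f)q^k$. (On $L^2_+$, a map of this kind underlies the stability principle of \cite{GL}.) Its adjoint is the isometry $q^k\iota\mapsto W^k\iota$, which by \eqref{W} fixes all functions without positive frequencies. By \eqref{nu}, $\Phi(\zeta-M)^{-1}\Phi^*$ is multiplication by $\mathcal C$. By \eqref{W}, $\Phi R\iota=\sum_{k\ge0}(\iota^*A^kR\iota)q^k$. Hence $N$ is in the Hardy class, with boundary value $\Phi R\iota$.

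Consider the matrix function $X=(\zeta-M)R\iota$. Since $\Pi X=(\zeta-T)R\iota=I$, we have $\Phi^*X=X$, and therefore
\[
N=\Phi(\zeta-M)^{-1}\Phi^*X=\mathcal CX\quad\text{on }\T .
\]
The pointwise product $X^*N=X^*\mathcal CX$ is integrable and Hermitian. It has no negative frequencies, since neither $X^*$ nor $N$ has any. So it is constant, equal to its mean $N_0$, which is positive definite. It follows that $N^*X=N_0$, and $\mathcal C=NX^{-1}=NN_0^{-1}N^*$.
\end{proof}

\section{Proving the main results}\label{sec:proofs}
The three subsections below treat Theorems \ref{thm:limit}, \ref{thm:MX} and \ref{thm:properties} in turn.

\subsection{Computing the determinant}
We first recall M{\ae}hlen's lemma. On the scalar Hardy space, write $S_j=T_{q^j}$ for $j\in\Z$. Let $k\ge1$ and $p\ge0$, let $m\in\Z^{p+1}$ have sum $k$, and let $n\in\N_0^k$ have sum $p$. In the word
\[
X^{n_1}S^*X^{n_2}S^*\cdots X^{n_k}S^*X,
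\]
replace the $p+1$ letters $X$, from left to right, by $S_{m_1},\dots,S_{m_{p+1}}$, and apply the resulting operator to the function $1$. The outcome is a constant $S(m,n)\in\{0,1\}$. Let $\tau$ denote the cyclic shift of a finite sequence.

\begin{lemma}[The Raney-type lemma, {\cite[Lemma 3.3]{Maehlen}}]\label{lem:raney}
For all such $m$ and $n$,
\[
\sum_{j=1}^{p+1}\sum_{\ell=1}^kS(\tau^jm,\tau^\ell n)=k .
\]
\end{lemma}

In \cite{Maehlen} this is used to prove the case $d=1$, $g_1=\dots=g_k=e^{-2ity}$ of the following identity. For smooth symbols, the identity can also be viewed as an instance of the Helton--Howe trace formula \cite{HH}.

\begin{proposition}[A cyclic trace identity]\label{prop:trace}
Let $U_0\in L^\infty(\T,\Herm)$. Let $g_1,\dots,g_k$, indexed modulo $k$, be power series with radius of convergence greater than $r$, and let $h(\lambda)=\int_0^\lambda g_1\cdots g_k\,dy$. Then
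\begin{equation}\label{trace}
\sum_{\ell=1}^k\tr\Big(\iota^*g_{\ell+1}(T)S^*\cdots g_{\ell+k}(T)S^*T\iota\Big)=\frac{k}{2\pi}\int_\T e^{-ikx}\tr h(U_0(x))\,dx .
\end{equation}
\end{proposition}
\begin{proof}
By multilinearity and absolute convergence, we may assume $g_\ell(y)=y^{n_\ell}$. Then $h(\lambda)=\lambda^{p+1}/(p+1)$ with $p=n_1+\dots+n_k$. The Fej\'er means of $U_0$ converge boundedly a.e., so their Toeplitz operators converge strongly to $T$. We may thus also assume that $U_0$ is a trigonometric polynomial, so that $T=\sum_j\hat U_0(j)S_j$ is a finite sum. Constant matrices commute with the shifts, and only products of total frequency zero have a nonzero mean. The left-hand side of \eqref{trace} is therefore
\[
\sum_{m_1+\dots+m_{p+1}=k}c(m)\sum_{\ell=1}^kS(m,\tau^\ell n),\qquad c(m)\coloneqq\tr\big(\hat U_0(m_1)\cdots\hat U_0(m_{p+1})\big).
\]
Since $c(\tau m)=c(m)$, we may average the inner sum over the $p+1$ cyclic shifts of $m$. Lemma \ref{lem:raney} turns the expression into $\frac{k}{p+1}\sum_mc(m)$, and $\sum_mc(m)$ is the $k$th Fourier coefficient of $\tr U_0^{p+1}$.
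\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
After Propositions \ref{prop:existence} and \ref{prop:measures}, it remains to compute $\det\mathcal C$. Fix a real $\zeta>r$. From \eqref{GT},
\[
GR-RG=R(GT-TG)R=R(G-1)T\iota\,\iota^*GR .
\]
Multiply by $\iota^*G$ on the left and by $\iota$ on the right. As $G\iota=\iota$, the left-hand side becomes $\iota^*G(G-1)R\iota=z\partial_zN$. So $N$ solves a linear differential equation in the disc:
\[
z\partial_zN=QN,\qquad Q(z)\coloneqq\iota^*GR(G-1)T\iota=\sum_{k\ge1}z^k\sum_{\ell=0}^{k-1}\iota^*A^\ell RA^{k-\ell}T\iota .
\]
The trace of the $k$th coefficient of $Q$ is the left-hand side of \eqref{trace} for
\[
g_1(y)=\frac{e^{-2ity}}{\zeta-y},\qquad g_2(y)=\dots=g_k(y)=e^{-2ity}.
\]
By Proposition \ref{prop:trace} and the substitution $x=s+2ty$, this trace equals
\[
\frac k{2\pi}\int_\T\int_\R\sum_{j=1}^d\chi(\lambda_j(s),y)\frac{e^{-ik(s+2ty)}}{\zeta-y}\,dy\,ds=k\hat\psi(k),\qquad\text{where}\quad\psi(x)\coloneqq\int_\R\frac{\xi(t,x,y)}{\zeta-y}\,dy .
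\]
Liouville's formula now gives $\det N(z)=\det N_0\exp\sum_{k\ge1}\hat\psi(k)z^k$. The function $\psi$ is real and bounded, so radial limits and \eqref{factor} yield
\[
\det\mathcal C(t,x,\zeta)=\frac{|\det N(e^{ix})|^2}{\det N_0}=\kappa\, e^{\psi(x)}\quad\text{for a.e.~}x,\qquad\kappa\coloneqq e^{-\hat\psi(0)}\det N_0 .
\]
Neither $N_0$ nor $\hat\psi(0)$ depends on $t$. At $t=0$ we have $\det\mathcal C=\prod_j(\zeta-\lambda_j)^{-1}$ and $e^{\psi}=\prod_j\zeta(\zeta-\lambda_j)^{-1}$, whence $\kappa=\zeta^{-d}$. This proves \eqref{det} for all rational $\zeta>r$ outside a single null set of $x$, and analytic continuation covers the other $\zeta$. Multiplying by $\zeta^d$ and comparing the coefficients of $\zeta^{-1}$ at infinity gives \eqref{charge}.
\end{proof}

\begin{remark}[Related formulas]
For $d=1$, \eqref{det} says that $\nu_{t,x}$ and $\xi(t,x,\cdot)$ are related by the Markov--Krein correspondence, which Moll \cite{Moll} used to study the conserved quantities of the scalar equation. In operator theory, functions like $\xi$ appear as the principal functions of Carey and Pincus \cite{CP}.
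\end{remark}

\subsection{Counting the atoms}
Let $U_0\in H^2$. By Lemma \ref{lem:branches}, the determinant formula reads
\begin{equation}\label{rational}
\det\mathcal C(t,x,\zeta)=\frac{\prod_{l=1}^J(\zeta-y_l^-)}{\prod_{n=1}^{d+J}(\zeta-y_n^+)}\quad\text{for a.e.~}x,
\end{equation}
and no factor of the numerator occurs in the denominator. We must show that $\nu_{t,x}$ carries no mass beyond what these poles require.

For a matrix probability measure $\nu$ on $[-r,r]$, let $\rk\nu$ be the dimension of the Hilbert space of $\C^d$-valued functions with squared norm $\int f^*\,d\nu\,f$. If $\rk\nu<\infty$, then $\nu$ has finite support and $\rk\nu=\sum_y\operatorname{rank}\nu(\{y\})$. For a unitary operator $V$, let $\mult(V,x)$ be the multiplicity of its absolutely continuous part at $e^{ix}$, which is defined for a.e.~$x$. We use the theorem of Birman and Krein \cite{BK}, \cite[Chapter 6]{Yafaev}: \emph{if two unitary operators differ by a trace class operator, then their absolutely continuous parts are unitarily equivalent.}

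\begin{lemma}[The rank of the measures]\label{lem:rank}
For a.e.~$x$ we have $\rk\nu_{t,x}=\mult(W,x)=d+J(t,x)$.
\end{lemma}
\begin{proof}
We start with the lower bounds
\begin{equation}\label{lower}
d+J(t,x)\le\rk\nu_{t,x}\le\mult(W,x)\quad\text{for a.e.~}x.
\end{equation}
For the first, we may assume that $\nu_{t,x}$ has finite support. Diagonalizing $\nu_{t,x}(\{y\})$ shows that $\det\mathcal C$ has a pole of order at most $\operatorname{rank}\nu_{t,x}(\{y\})$ at $y$. So \eqref{rational} gives
\begin{equation}\label{poles}
\operatorname{rank}\nu_{t,x}(\{y\})\ge\#\{n:y_n^+=y\},\qquad y\in\R,
\end{equation}
and we sum over $y$. For the second, consider the smallest $W$-reducing subspace that contains the columns of $\iota,M\iota,\dots,M^p\iota$. By \eqref{nu}, the matrix of spectral measures of these vectors is absolutely continuous, with density $\big(\int y^{a+b}d\nu_{t,x}\big)_{0\le a,b\le p}$. The rank of this block matrix is the multiplicity of $W$ on the subspace, so it is at most $\mult(W,x)$ a.e. As $p\to\infty$ the rank tends to $\rk\nu_{t,x}$, because polynomials are dense. This proves \eqref{lower}.

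Next, introduce the counterparts of $T$ and $W$ for negative frequencies,
\[
T_-\coloneqq(1-\Pi)U_0(1-\Pi),\qquad W_-\coloneqq q\,e^{2itT_-}.
\]
The unitary involution $f\mapsto\bar q\,f(-\,\cdot)$ exchanges $L^2_+$ and $L^2_-$. It conjugates $W_-^*$ to $\bar q\check Wq$, where $\check W$ is the operator $W$ for the datum $U_0(-\,\cdot)$ and the time $-t$. The branches of this datum at $(-t,-x)$ are those of $U_0$ at $(t,x)$, with the same orientations. Thus \eqref{lower} also gives
\begin{equation}\label{lower2}
\mult(W_-,x)=\mult(\check W,-x)\ge d+J(t,x)\quad\text{for a.e.~}x.
\end{equation}

Finally we compute the sum of the two multiplicities. The operator $\Pi q^k(1-\Pi)$ has rank at most $d|k|$, and $\sum_k|k||\hat U_0(k)|<\infty$. Hence $U_0-T-T_-$ is of trace class, and by Duhamel's formula so is $e^{2itU_0}-e^{2it(T+T_-)}$. Let $q_\pm$ be the compressions of $q$ to $L^2_\pm$. On $L^2_+\oplus L^2_-$ we then have, modulo the trace class,
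\begin{align*}
W&\equiv q_+e^{2itT}\oplus q_-,& qe^{2itU_0}&\equiv q_+e^{2itT}\oplus q_-e^{2itT_-},\\
W_-&\equiv q_+\oplus q_-e^{2itT_-},& q&\equiv q_+\oplus q_- .
\end{align*}
After the two copies of $L^2_-$ are exchanged, $W\oplus W_-$ is therefore a trace class perturbation of the multiplication operator $qe^{2itU_0}\oplus q$. The Birman--Krein theorem and Lemma \ref{lem:branches} give
\[
\mult(W,x)+\mult(W_-,x)=(d+2J)+d\quad\text{for a.e.~}x.
\]
This forces equality in \eqref{lower} and \eqref{lower2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MX}]
By Lemma \ref{lem:rank}, $\nu_{t,x}$ has finite support and equality holds in \eqref{poles} for every $y$. Splitting each atom into rank-one matrices $P_n=v_nv_n^*$ gives \eqref{atoms}.

Since $\sum_nv_nv_n^*=I$, the $(d+J)\times d$ matrix with rows $v_n^*$ has orthonormal columns. Complete it to a unitary matrix $O$, and write
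\[
\mathsf M\coloneqq O^*\diag(y_1^+,\dots,y_{d+J}^+)\,O=\begin{pmatrix}Z&\Gamma^*\\ \Gamma&Y\end{pmatrix}.
\]
The upper left block of $g(\mathsf M)$ is $\int g\,d\nu_{t,x}$ for any function $g$. This identifies the block $Z$, and $g(y)=y^2$ gives the formula for $\Gamma^*\Gamma$. For $g(y)=(\zeta-y)^{-1}$, Schur's determinant formula gives $\det\mathcal C=\det(\zeta-Y)/\det(\zeta-\mathsf M)$. By \eqref{rational}, the eigenvalues of $Y$ are $y_1^-,\dots,y_J^-$. We may choose the last $J$ columns of $O$ so that $Y$ is diagonal, and \eqref{block} follows.
\end{proof}

\begin{remark}[Discontinuous data]\label{rem:jump}
Theorem \ref{thm:MX} fails for data with jumps. Let $v(x)=\operatorname{sgn}(\sin x)$ and $U_0=\diag(v,-v)$. The ordered eigenvalues are the constants $\pm1$, so $J=0$. On the other hand, \eqref{Zhat} decouples and gives $Z=\diag(ZD[v],ZD[-v])$. By \eqref{scalar}, $ZD[\pm v](t,x)=\pm x/(2t)$ for $|x|<2t<\pi/2$, so the eigenvalues of $Z$ are not $\pm1$ there.
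\end{remark}

\subsection{Properties of the limit}
\begin{proof}[Proof of Theorem \ref{thm:properties}]
\textit{Interlacing:} Apply Cauchy's interlacing theorem to \eqref{block}.

\smallskip
\noindent\textit{Location of the oscillations:} We fix $t$ and suppress it. For $Y\in L^2(\T,\Herm)$ and $k\ge0$, put $E_k(Y)=\sum_{l\ge0}\hat Y(k-l)\hat Y(l)$. Replacing $l$ by $k-l$ in the terms with $l<0$, and using cyclicity of the trace, we find
\begin{equation}\label{square}
\tr\widehat{Y^2}(k)=2\tr E_k(Y)-\sum_{l=0}^k\tr\big(\hat Y(k-l)\hat Y(l)\big).
\end{equation}
Now $E_k(U^\varepsilon)=\iota^*S^{*k}T_{U^\varepsilon}^2\iota$ and $(L^\varepsilon)^2\iota=T_{U^\varepsilon}^2\iota-\varepsilon DT_{U^\varepsilon}\iota$. So \eqref{explicit} with $p=2$ gives
\[
E_k(U^\varepsilon)=\varepsilon k\hat U^\varepsilon(k)+\iota^*(A^\varepsilon)^k\big(T^2\iota-\varepsilon DT\iota\big)\longrightarrow\iota^*A^kT^2\iota .
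\]
By \eqref{W} and \eqref{nu}, we have $M\iota=T\iota+\sum_{l<0}W^l\iota\hat Z(l)$. Applying $\iota^*W^{-k}M$ yields
\[
\iota^*W^{-k}M^2\iota=\iota^*A^kT^2\iota+\sum_{l<0}\hat Z(k-l)\hat Z(l)=\iota^*A^kT^2\iota+\widehat{Z^2}(k)-E_k(Z).
\]
The left-hand side is the $k$th Fourier coefficient of $\int y^2d\nu_{t,x}=Z^2+\Gamma^*\Gamma$. Hence $E_k(U^\varepsilon)-E_k(Z)\to\widehat{\Gamma^*\Gamma}(k)$. The finite sum in \eqref{square} passes to the weak limit, so $|U^\varepsilon|^2-|Z|^2\to2|\Gamma|^2$ in the sense of Fourier coefficients. By weak convergence, the same holds for $|U^\varepsilon-Z|^2$. These nonnegative functions thus converge weakly as measures to $2|\Gamma|^2dx$. As this measure has no atoms, we obtain the limit in \eqref{defect}.

Let $e_{d+l}$ be a standard basis vector of $\C^{d+J}$. The $l$th row of $\Gamma$ has the norm $|(\mathsf M-y_l^-)e_{d+l}|$, which is at least the distance from $y_l^-$ to the spectrum of $\mathsf M$. This is the inequality in \eqref{defect}. By Lemma \ref{lem:branches} its right-hand side is positive a.e.~on $\{J\ge1\}$, whereas $|\Gamma|=0$ where $J=0$.

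\smallskip
\noindent\textit{Sharp breaking times:} Combine the case $E=\T$ with \eqref{area} below.

\smallskip
\noindent\textit{Modulation equations:} On $\Omega$, the implicit function theorem shows that $J$ is locally constant and that the $y_n^\pm$ are smooth, distinct solutions of Burgers' equation.

Let $F(t,z)=\iota^*GT\iota$; by \eqref{Zhat}, its boundary value is $\Pi Z$. The function $T\iota$ is smooth. So is $R\iota$, because $(\zeta-U_0)R\iota=I-(1-\Pi)U_0\Pi R\iota$ and $(1-\Pi)U_0\Pi$ maps $L^2$ into $C^\infty$. By Lemma \ref{lem:smooth}, $F$ and $N$ are smooth up to the boundary points $(t,e^{ix})$ with $(t,x)\in\Omega$. Therefore $\Pi Z$, $Z$ and $|D|Z$ are smooth on $\Omega$, and by \eqref{factor} so is $\mathcal C(\cdot,\cdot,\zeta)$ for each $\zeta>r$. Evaluate
\begin{equation}\label{partial}
\mathcal C=\sum_{n=1}^{d+J}\frac{P_n}{\zeta-y_n^+}
\end{equation}
at $d+J$ distinct values of $\zeta$. This is a linear system for the $P_n$ with an invertible Cauchy matrix, so the $P_n$ have smooth representatives. By continuity, \eqref{partial} then holds everywhere on $\Omega$ for all $\zeta>r$.

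Since $\partial_tA=-2iTA$, we have $\partial_tG=-2iGT(G-1)$. By \eqref{GT}, $T(G-1)=(G-1)T-(G-1)T\iota\iota^*G$. Using also $TR=\zeta R-1$ and $(G-1)\iota=0$, we obtain for $|z|<1$
\[
\partial_tN=-2i\,\iota^*G(G-1)TR\iota+2i\big(\iota^*G(G-1)T\iota\big)N=-2i\zeta z\partial_zN+2i(z\partial_zF)N .
\]
On the boundary, $iz\partial_z=\partial_x$ and $2\partial_x\Pi Z=\partial_xZ+i|D|Z\eqqcolon\Lambda$. As $N_0$ is constant, \eqref{factor} gives
\[
\partial_t\mathcal C+2\zeta\partial_x\mathcal C=\Lambda\mathcal C+\mathcal C\Lambda^*\quad\text{on }\Omega .
\]
Insert \eqref{partial}, noting that $\zeta\mathcal C=I+\sum_ny_n^+P_n/(\zeta-y_n^+)$. Both sides are rational in $\zeta$, and their residues at $y_n^+$ give the second equation in \eqref{modulation}. Multiplying that equation by $y_n^+$, summing over $n$, and using the first equation, we arrive at
\[
\partial_tZ+2\partial_x(Z^2+\Gamma^*\Gamma)=\partial_x(Z^2)+i[|D|Z,Z].\qedhere
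\]
\end{proof}

\appendix
\section{Auxiliary lemmas}
The first lemma collects the facts about branches that were used above.

\begin{lemma}\label{lem:branches}
Let $U_0\in H^2(\T,\Herm)$ and $t\in\R$. For a.e.~$x$, the branches at $(t,x)$ consist of $d+J$ forward and $J$ overturned ones, with $J<\infty$, and no $y_l^-$ equals any $y_n^+$. For a.e.~$x$ we also have
\[
\zeta^{-d}\exp\int_\R\frac{\xi(t,x,y)}{\zeta-y}\,dy=\frac{\prod_l(\zeta-y_l^-)}{\prod_n(\zeta-y_n^+)},\qquad\mult(qe^{2itU_0},x)=d+2J.
\]
Moreover,
\begin{equation}\label{area}
\int_\T J(t,x)\,dx=\sum_{j=1}^d\int_\T\max\{0,-1-2t\lambda_j'(s)\}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
The maps $\gamma_j(s)=s+2t\lambda_j(s)$ are Lipschitz on $\R$, and the branches $(j,y)$ correspond bijectively to the points $s\in\gamma_j^{-1}(x)$ through $y=\lambda_j(s)$, $s=x-2ty$. Let $\mathcal N$ be the set of $s$ where some $\lambda_j$ is not differentiable, or where $\lambda_i(s)=\lambda_j(s)$ and $\lambda_i'(s)\ne\lambda_j'(s)$ for some $i,j$. Points of the second kind are isolated zeros of $\lambda_i-\lambda_j$, so $\mathcal N$ is a null set. By the area formula \cite[Section 3.3]{EG}, for a.e.~$x$ each set $\gamma_j^{-1}(x)$ is finite and avoids both $\mathcal N$ and $\{\gamma_j'=0\}$. The same formula gives \eqref{area}.

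Fix such an $x$. The function $y-\lambda_j(x-2ty)$ tends to $\pm\infty$ with $y$, and at each zero it has the derivative $\gamma_j'(s)\ne0$. Its zeros are thus alternately forward and overturned, the first and the last being forward. This gives the count. Two branches with the same value have the same $s\notin\mathcal N$, and hence the same orientation. The alternation also shows, for a.e.~$y$, that
\[
\xi(t,x,y)=\sum_n\chi(y_n^+,y)-\sum_l\chi(y_l^-,y).
\]
The product formula follows, because $\exp\int\chi(u,y)(\zeta-y)^{-1}dy=\zeta/(\zeta-u)$.

After a measurable diagonalization of $U_0$, the operator $qe^{2itU_0}$ is the direct sum of the multiplications by $e^{i\gamma_j}$ on $L^2(\T,\C)$. The set $\{\gamma_j'=0\}$ has a null image and so contributes only singular spectrum. Up to a null set, the rest of $\T$ is a countable disjoint union of Borel sets on which $e^{i\gamma_j}$ is injective. On each of them, the change of variables $x=\gamma_j(s)$ turns the operator into multiplication by $e^{ix}$ on $L^2$ of the image. The multiplicity is therefore the total number of preimages, which is $d+2J$.
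\end{proof}

The second lemma is a limiting absorption principle. Its proof uses the Fredholm argument that is standard for the Friedrichs--Faddeev model \cite[Chapter 4]{Yafaev}.

\begin{lemma}\label{lem:smooth}
Let $U_0$ and $f\in L^2_+$ be smooth. Then $(t,z)\mapsto\iota^*(1-zA)^{-1}f$ extends smoothly from $\R\times\{|z|<1\}$ to the boundary points $(t,e^{ix})$ with $(t,x)\in\Omega$.
\end{lemma}
\begin{proof}
Fix $(t_0,x_0)\in\Omega$, $z_0=e^{ix_0}$ and an integer $p\geq1$. It suffices to find a $C^p$ extension near $(t_0,z_0)$. Let $b=\bar qe^{-2itU_0}$, and extend $A$ to the contraction
\[
\tilde A\coloneqq A\Pi+(1-\Pi)b(1-\Pi)\quad\text{on }L^2 .
\]
Call an operator \emph{smoothing} if it is bounded from $H^{-n}$ to $H^n$ for every $n$. The commutator of $\Pi$ with a smooth function is smoothing, $T$ is bounded on every Sobolev space, and
\[
e^{-2itT}\Pi-e^{-2itU_0}\Pi=2i\int_0^te^{-2i(t-t')U_0}(1-\Pi)U_0\Pi\,e^{-2it'T}\,dt' .
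\]
Hence $\tilde A-b$ is smoothing, and it depends smoothly on $t$.

\smallskip
\noindent\textit{The free resolvent:} Let $G_0(t,z)$ be multiplication by $(1-zb)^{-1}$. At $(t_0,z_0)$, the matrix $1-zb(s)$ is singular exactly when $\gamma_j(s)=s+2t\lambda_j(s)$ is congruent to $x_0$ modulo $2\pi$ for some $j$. Such pairs $(j,s)$ correspond to branches. By the definition of $\Omega$ there are finitely many of them, and for each one $\lambda_j(s)$ is a simple eigenvalue and $\gamma_j'(s)\ne0$. Near such a point $s$, the matrix $(1-zb)^{-1}$ is the sum of a smooth function of $(t,z,s)$ and of terms $\pi_j(s)(1-ze^{-i\gamma_j(s)})^{-1}$, with smooth eigenprojections $\pi_j$. If $\varphi$ is supported in a small arc around the point, the substitution $x=\gamma_j(s)$ gives
\[
\frac1{2\pi}\int_\T\frac{\varphi(s)\,ds}{1-ze^{-i\gamma_j(s)}}=\sum_{k\ge0}\hat\varphi_t(k)z^k,\qquad\varphi_t\coloneqq\frac{\varphi}{|\gamma_j'|}\circ\gamma_j^{-1}.
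\]
For $|z|<1$ and $t$ near $t_0$, the derivatives of this expression in $(t,z)$ up to order $p+1$ are bounded by $C\|\varphi\|_{H^{p+2}}$. Since $H^{p+2}$ is an algebra, a partition of unity shows that $G_0$ extends to $|z|\le1$, near $(t_0,z_0)$, as a $C^p$ family of operators from $H^{p+2}$ to $H^{-p-2}$. Consequently
\[
K(t,z)\coloneqq z(\tilde A-b)G_0(t,z)
\]
is a $C^p$ family of compact operators on $H^{p+2}$. For $|z|<1$ we have $(1-z\tilde A)G_0=1-K$. If $1-K(t_0,z_0)$ is injective, then it is invertible, and $\iota^*G_0(1-K)^{-1}f$ is the desired extension.

\smallskip
\noindent\textit{Injectivity:} Set $t=t_0$ and suppose $u=K(t_0,z_0)u$. For $\rho<1$ close to $1$, let $w_\rho=G_0(t_0,\rho z_0)u$. Then
\[
(1-\rho z_0\tilde A)w_\rho=\big(K(t_0,z_0)-K(t_0,\rho z_0)\big)u=O(1-\rho)\quad\text{in }L^2 .
\]
As $\tilde A$ is a contraction, $w_\rho$ is bounded in $L^2$. A weak limit point $w$, as $\rho\to1$, satisfies $w=z_0\tilde Aw$ and $u=(1-z_0b)w$. We show that both components $w_\pm\in L^2_\pm$ of $w$ vanish, so that $u=0$.

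First, $w_-=z_0(1-\Pi)bw_-$. Since $b$ is unitary, comparing norms gives $\Pi bw_-=0$, and so $(1-z_0b)w_-=0$. The matrix $1-z_0b$ is invertible outside a finite set, whence $w_-=0$.

Second, $w_+$ lies in the closed subspace $\mathcal E=\ker(1-z_0A)$ of $L^2_+$. Every $g\in\mathcal E$ has $\|S^*g\|=\|g\|$, that is, $\iota^*g=0$. By \eqref{AT}, $T$ then maps $\mathcal E$ into itself, and so does $S^*=e^{2itT}A$. Therefore $\hat g(k)=\iota^*S^{*k}g=0$ for all $k\ge0$, and $\mathcal E=\{0\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Badreddine} R.~Badreddine, \emph{Zero dispersion limit of the Calogero--Moser derivative NLS equation}, SIAM J. Math. Anal. 56 (2024).

\bibitem{BLL} B.~K. Berntson, E.~Langmann and J.~Lenells, \emph{Spin generalizations of the Benjamin--Ono equation}, Lett. Math. Phys. 112 (2022); arXiv:2201.07269.

\bibitem{BK} M.~Sh. Birman and M.~G. Krein, \emph{On the theory of wave operators and scattering operators}, Dokl. Akad. Nauk SSSR 144 (1962), 475--478.

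\bibitem{BGGM} E.~Blackstone, L.~Gassot, P.~G\'erard and P.~D. Miller, \emph{The Benjamin--Ono equation in the zero-dispersion limit for rational initial data: generation of dispersive shock waves}, Comm. Pure Appl. Math., e70044; arXiv:2410.17405.

\bibitem{BH} A.~Brown and P.~R. Halmos, \emph{Algebraic properties of Toeplitz operators}, J. Reine Angew. Math. 213 (1964), 89--102.

\bibitem{CP} R.~W. Carey and J.~D. Pincus, \emph{An invariant for certain operator algebras}, Proc. Natl. Acad. Sci. USA 71 (1974), 1952--1956.

\bibitem{Chen} X.~Chen, \emph{Explicit formula for the Benjamin--Ono equation with square integrable and real valued initial data and applications to the zero dispersion limit}, Pure Appl. Anal. 7 (2025), 101--126.

\bibitem{DK} S.~Yu. Dobrokhotov and I.~M. Krichever, \emph{Multi-phase solutions of the Benjamin--Ono equation and their averaging}, Math. Notes 49 (1991), 583--594.

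\bibitem{Douglas} R.~G. Douglas, \emph{On the operator equation $S^*XT=X$ and related topics}, Acta Sci. Math. (Szeged) 30 (1969), 19--32.

\bibitem{EG} L.~C. Evans and R.~F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Gassot} L.~Gassot, \emph{Zero-dispersion limit for the Benjamin--Ono equation on the torus with bell shaped initial data}, Comm. Math. Phys. 401 (2023).

\bibitem{GerardSpin} P.~G\'erard, \emph{The Lax pair structure for the spin Benjamin--Ono equation}, Adv. Contin. Discrete Models (2023); arXiv:2202.08219.

\bibitem{GerardFormula} P.~G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}, Tunis. J. Math. 5 (2023), 593--603.

\bibitem{GerardZD} P.~G\'erard, \emph{The zero dispersion limit for the Benjamin--Ono equation on the line}, C. R. Math. 362 (2024); arXiv:2307.12768.

\bibitem{GH} P.~G\'erard and J.~He, \emph{An explicit formula for the Benjamin--Ono hierarchy with applications to traveling waves and zero-dispersion limits}, arXiv:2604.20464.

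\bibitem{GL} P.~G\'erard and E.~Lenzmann, \emph{The half-wave maps equation on $\T$: global well-posedness in $H^{1/2}$ and almost periodicity}, arXiv:2602.20895.

\bibitem{HH} J.~W. Helton and R.~E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. 345, Springer, 1973, 141--209.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LL} P.~D. Lax and C.~D. Levermore, \emph{The small dispersion limit of the Korteweg--de Vries equation I--III}, Comm. Pure Appl. Math. 36 (1983).

\bibitem{LS} E.~Lenzmann and A.~Schikorra, \emph{On energy-critical half-wave maps into $\mathbb S^2$}, Invent. Math. 213 (2018), 1--82.

\bibitem{Maehlen} O.~M{\ae}hlen, \emph{The zero-dispersion limit for the Benjamin--Ono equation on the circle}, arXiv:2509.14134.

\bibitem{MX} P.~D. Miller and Z.~Xu, \emph{On the zero-dispersion limit of the Benjamin--Ono Cauchy problem for positive initial data}, Comm. Pure Appl. Math. 64 (2011), 205--270.

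\bibitem{Moll} A.~Moll, \emph{Finite gap conditions and small dispersion asymptotics for the classical periodic Benjamin--Ono equation}, arXiv:1901.04089.

\bibitem{Venakides} S.~Venakides, \emph{The zero dispersion limit of the Korteweg--de Vries equation with periodic initial data}, Trans. Amer. Math. Soc. 301 (1987), 189--226.

\bibitem{Yafaev} D.~R. Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.

\bibitem{ZS} T.~Zhou and M.~Stone, \emph{Solitons in a continuous classical Haldane--Shastry spin chain}, Phys. Lett. A 379 (2015), 2817--2825.

\end{thebibliography}
\end{document}
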